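\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\la}{{\underline\alpha}}
\newcommand{\ua}{{\overline\alpha}}
\newcommand{\lC}{{\underline c}}
\newcommand{\uC}{{\overline C}}
\newcommand{\eps}{\varepsilon}

\title[Heat kernel bounds for singular jumps]{A short proof of heat kernel bounds for Markov processes with singular jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

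\begin{document}

\begin{abstract}
Consider a symmetric Markov process in $\Rd$ that jumps only parallel to the coordinate axes. Suppose that jumps of length $r$ have intensity comparable to $1/(r\phi(r))$, where $\phi$ satisfies a weak scaling condition with exponents in $(0,2)$. Kim and Wang proved that the process is conservative and Feller, and that its heat kernel is continuous and comparable to a product of $d$ one-dimensional kernels. We give a short analytic proof of their theorem. Both bounds come from one perturbation series: the upper bound by estimating all terms in the same way, and the lower bound by keeping a single term. Continuity then follows from the bounds.
\end{abstract}

\maketitle

\section{Introduction}

The heat kernel of a symmetric Markov process with measurable coefficients can rarely be computed, so one tries to compare it with the heat kernel of a translation invariant model. For jump processes, Kassmann, Kim and Kumagai \cite{KKK22} proposed the following principle.

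\medskip
{\bf Conjecture:} \emph{If the jump intensity of a symmetric Markov process is comparable to that of a non-degenerate stable process, then the two heat kernels are comparable.}
\medskip

The prototype is Aronson's estimate for diffusions \cite{Aro68}. Isotropic jump kernels were treated in \cite{BaLe02,ChKu03}, and in \cite{ChKu08} under weak scaling. For stable-like jumps along the coordinate axes, Xu \cite{Xu13} found the sharp lower bound and a non-sharp upper bound. The sharp upper bound was proved in \cite{KKK22} by a double induction, which improves the decay one coordinate at a time and rests on a decomposition of space into dyadic boxes. Kim and Wang \cite{KW22} extended both bounds to weak scaling. Their lower bound passes through exit time estimates, a support theorem, a Krylov--Safonov argument and the H\"older continuity of harmonic functions. To our knowledge, all existing proofs of the sharp upper bound use the induction of \cite{KKK22}; see also \cite{KaKa21}. We prove the theorem of Kim and Wang without any of these steps.

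Let $0<\la\le\ua<2$ and $0<\lC\le1\le\uC$. Let $\phi:[0,\infty)\to[0,\infty)$ be increasing and satisfy
\begin{equation}\tag{WS}\label{WS}
\lC\Big(\frac Rr\Big)^{\la}\le\frac{\phi(R)}{\phi(r)}\le\uC\Big(\frac Rr\Big)^{\ua},\qquad 0<r\le R.
\end{equation}
Put $\nu^1(r):=1/(r\phi(r))$, and let $e^1,\dots,e^d$ be the standard basis of $\Rd$. Set $J^\phi(x,x+he^i):=\nu^1(|h|)$ for $h\ne0$, and $J^\phi:=0$ on all other pairs. Let $J$ be a symmetric Borel function such that, for some $\Lambda\ge1$,
\begin{equation}\label{eq:J}
\Lambda^{-1}J^\phi\le J\le\Lambda J^\phi .
\end{equation}
Define
\begin{equation}\label{eq:form}
\cE(u,v):=\int_\Rd\sum_{i=1}^d\int_\R\big(u(x+he^i)-u(x)\big)\big(v(x+he^i)-v(x)\big)J(x,x+he^i)\,dh\,dx
\end{equation}
on $\cF:=\{u\in L^2(\Rd):\cE(u,u)<\infty\}$, and
\[
H_t(z):=[\phi^{-1}(t)]^{-d}\prod_{i=1}^d\Big(1\wedge\frac{t\phi^{-1}(t)}{|z^i|\phi(|z^i|)}\Big).
\]

\begin{theorem}[{\cite[Theorem 1.1]{KW22}}]\label{thm:main}
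Under \eqref{WS} and \eqref{eq:J}, the form $(\cE,\cF)$ is associated with a conservative Feller process $X$ that can start at every point of $\Rd$. The process has a transition density $p(t,x,y)$, which is continuous on $(0,\infty)\times\Rd\times\Rd$ and satisfies
\begin{equation}\label{eq:main}
c_1H_t(x-y)\le p(t,x,y)\le c_2H_t(x-y),\qquad t>0,\ x,y\in\Rd.
\end{equation}
The constants $c_1,c_2>0$ depend only on $d,\Lambda,\la,\ua,\lC,\uC$.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[1.] For $J=J^\phi/2$, the process has independent L\'evy coordinates with L\'evy density $\nu^1(|h|)$. Thus \eqref{eq:main} gives the comparison in the Conjecture for this class of processes. The case $\phi(r)=r^\alpha$ is that of \cite{Xu13,KKK22}.
\item[2.] If $\phi$ is not a bijection, $\phi^{-1}$ is its generalized inverse. The function $r\mapsto\int_0^1\phi(rs)s^{-1}ds$ satisfies \eqref{WS} and is comparable to $\phi$. Using it in place of $\phi$ changes $\Lambda$ and $H_t$ by bounded factors. So we may assume that $\phi$ is continuous and strictly increasing.
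\end{itemize}
\end{remark}

Here is the plan. In Section \ref{sec:pre} we rescale to time one. We then expand the semigroup into products $Q_{s_0}KQ_{s_1}\cdots KQ_{s_n}$, where $Q_s$ makes only short jumps and $K$ is a bounded jump operator. In Section \ref{sec:up} we bound each product by using the kernel of just one factor, the $Q_{s_j}$ that runs longest. The other factors preserve the desired bound. In Section \ref{sec:low} we obtain the lower bound from the term $n=d$ over a short time, during which the factors $Q_{s_j}$ are close to the identity in $L^2$. Continuity and the Feller property come last. Apart from textbook facts, we quote only the Carlen--Kusuoka--Stroock form of Davies' bound, which \cite{Xu13,KW22} also use. We apply it once, to $Q_s$.

Several ingredients are borrowed. The expansion is the analytic form of Meyer's construction \cite{Mey75}, which is used for heat kernel bounds in \cite{BGK09,BBCK09,ChKu08}. Summing over the number of large jumps by means of a convolution inequality is standard for L\'evy processes \cite{Wat07,KaSz17}, and \cite{KaSz13} uses such an inequality for certain Feller semigroups with absolutely continuous jumps. Making one jump per coordinate in the lower bound is Xu's idea \cite{Xu13}. Deducing continuity from a lower bound goes back to Nash \cite{Nas58}; see \cite{FaSt86}, and \cite{BaLe02b} for the treatment of tails. The steps that we believe to be new are the use of Lemma \ref{lem:absorb} to sum the series for singular measurable kernels, and the use of \eqref{eq:tele} in place of a near-diagonal lower bound.

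\medskip
{\bf Notations.}
Positive constants $c,C$ may vary from line to line and depend only on $d,\Lambda,\la,\ua,\lC,\uC$. We write $\langle f,g\rangle:=\int fg\,dx$ and $\cE(u):=\cE(u,u)$, and we fix
\[
\mu:=d/\la,\qquad \gamma:=\la/2\in(0,1).
\]
For bounded operators on $L^2=L^2(\Rd)$, the relation $A\le B$ means that $Af\le Bf$ a.e.\ for all $f\ge0$. This order is preserved by taking adjoints and by composing, on either side, with an operator $T\ge0$.

\section{Preliminaries}\label{sec:pre}

\subsection{The Dirichlet form and scaling}\label{sub:scale}
Let $\cE^\phi$ be the form \eqref{eq:form} with kernel $J^\phi$. With the unitary Fourier transform,
\begin{equation}\label{eq:symbol}
\cE^\phi(f)=\int_\Rd m(\xi)|\hat f(\xi)|^2d\xi,\qquad m(\xi):=2\sum_{i=1}^d\int_\R(1-\cos h\xi^i)\,\nu^1(|h|)\,dh.
\end{equation}
So $(\cE^\phi,\cF)$ is the form of a symmetric L\'evy process, and it is regular with core $C_c^\infty(\Rd)$ \cite[Example 1.4.1]{FOT11}. The form $\cE$ is Markovian and comparable to $\cE^\phi$. Hence it too is a regular Dirichlet form with this core. Let $P_t$ be its semigroup, extended as usual to all $L^p$ spaces.

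For $\kappa>0$ put
\[
\phi^{(\kappa)}(r):=\phi(\kappa r)/\phi(\kappa),\qquad J^{(\kappa)}(x,y):=\kappa\phi(\kappa)J(\kappa x,\kappa y).
\]
This pair satisfies \eqref{WS} and \eqref{eq:J} with the same constants, and $\phi^{(\kappa)}(1)=1$. A change of variables in \eqref{eq:form} shows that its semigroup is given by
\begin{equation}\label{eq:scale}
P^{(\kappa)}_t\big[f(\kappa\,\cdot)\big]=(P_{\phi(\kappa)t}f)(\kappa\,\cdot).
\end{equation}
\emph{Until the end of the proof of Theorem \ref{thm:low} we assume that $\phi(1)=1$.} Put
\[
w(h):=1\wedge\nu^1(|h|)=\nu^1(1\vee|h|),\qquad \Phi(z):=\prod_{i=1}^dw(z^i)=H_1(z).
\]

\begin{lemma}\label{lem:w}
For $a,h\in\R$ and $x,z\in\Rd$:
\begin{itemize}
\item[(a)] $w(a+h)\le C(1+|h|)^3w(a)$, $\ \Phi(x+z)\le Ce^{|z|}\Phi(x)$, and $e^{-|z|}\le C\Phi(z)$;
\item[(b)] $\|w\|_1\le C$ and $\int_\Rd(1+|z|)^\gamma\Phi(z)\,dz\le C$;
\item[(c)] $w*w\le Cw$.
\end{itemize}
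\end{lemma}

\begin{proof}
We have $1\vee|a|\le(1+|h|)(1\vee|a+h|)$, so \eqref{WS} gives the first inequality in (a). Multiplying over the coordinates gives the second, and taking $x=-z$ gives the third. Part (b) follows from $w(h)\le C(1\vee|h|)^{-1-\la}$ and $1+|z|\le\prod_i(1+|z^i|)$. For (c), one of $|h|$ and $|a-h|$ is at least $|a|/2$. Hence $w*w(a)\le2\|w\|_1w(a/2)\le Cw(a)$ by \eqref{WS}.
\end{proof}

We shall compare $P_t$ with the self-adjoint operator $S$ defined by
\[
Sf:=\Phi*f=W_1\cdots W_df,\qquad\text{where}\quad W_if(x):=\int_\R f(x+he^i)w(h)\,dh.
\]
An operator $A$ with $0\le A\le CS$ is bounded from $L^1$ to $L^\infty$. It therefore has an integral kernel, which lies between $0$ and $C\Phi(x-y)$ a.e.

\subsection{The perturbation series}
Let $J_1(x,x+he^i):=\Lambda^{-1}$ for $0<|h|\le1$, and let $J_1:=J$ on all other pairs. Put $J_0:=J-J_1$. Since $\nu^1\ge1$ on $(0,1]$, we have
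\[
0\le J_0\le J\,\mathbf 1_{\{|x-y|\le1\}},\qquad \Lambda^{-1}w(h)\le J_1(x,x+he^i)\le\Lambda w(h).
\]
Let $\cE^0$ be the form \eqref{eq:form} with kernel $J_0$. Set $k:=2d\Lambda\|w\|_1\le C$ and
\[
Kf(x):=kf(x)+2\sum_{i=1}^d\int_\R\big(f(x+he^i)-f(x)\big)J_1(x,x+he^i)\,dh.
\]
Then $K$ is bounded and self-adjoint, $K1=k$, and
\begin{equation}\label{eq:K}
\Lambda^{-1}W_i\le K\le kI+2\Lambda(W_1+\dots+W_d),\qquad i=1,\dots,d.
\end{equation}
By the symmetry of $J_1$,
\begin{equation}\label{eq:E0}
\cE(u,v)=\cE^0(u,v)+\langle ku-Ku,v\rangle,\qquad \cE^0(u)\le\cE(u)\le\cE^0(u)+2k\|u\|_2^2.
\end{equation}
So $(\cE^0,\cF)$ is a regular Dirichlet form with core $C_c^\infty(\Rd)$. Let $Q_t$ be its semigroup. The generator of $P_t$ is that of $Q_t$ plus the bounded operator $K-kI$. Hence the Dyson--Phillips formula \cite[Theorem III.1.10]{EnNa00} gives the norm convergent series
\begin{equation}\label{eq:series}
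P_t=e^{-kt}\sum_{n=0}^\infty\int_{\Delta_n(t)}Q_{s_0}KQ_{s_1}\cdots KQ_{s_n}\,ds.
\end{equation}
Here $\Delta_n(t):=\{(s_0,\dots,s_n):s_j>0,\ \sum_js_j=t\}$ carries the measure $ds=ds_1\cdots ds_n$, of total mass $t^n/n!$. The term $n=0$ is $Q_t$. Every factor in \eqref{eq:series} preserves positivity.

\subsection{Nash-type inequality and the truncated semigroup}
We quote the following case of \cite[Theorem 3.25]{CKS87}. See \cite[Theorem 1.2]{CKKW21} for a formulation for regular Dirichlet forms without killing.

\begin{theorem}[Carlen--Kusuoka--Stroock]\label{thm:CKS}
Suppose that a regular Dirichlet form $(\cE^0,\cF)$ of the type \eqref{eq:form}, with kernel $J_0$ and semigroup $Q_t$, satisfies
\begin{equation}\label{eq:Nash}
\|f\|_2^{2+2/\mu}\le A\big(\cE^0(f)+\|f\|_2^2\big)\|f\|_1^{2/\mu},\qquad f\in\cF\cap L^1.
\end{equation}
Then $Q_t$ has a kernel $q_t$. For $t\in(0,1]$ and every Lipschitz function $\psi$ with compact support,
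\[
q_t(x,y)\le C(A,\mu)\,t^{-\mu}\exp\big(-|\psi(x)-\psi(y)|+2t\,\Gamma(\psi)^2\big)\qquad\text{for a.e.\ }(x,y),
\]
where
\[
\Gamma(\psi)^2:=\max_\pm\sup_x\sum_{i=1}^d\int_\R\big(e^{\pm(\psi(x+he^i)-\psi(x))}-1\big)^2J_0(x,x+he^i)\,dh.
\]
\end{theorem}

The next proof is the usual application of this theorem to bounded jumps, as in \cite{BaLe02,ChKu08}.

\begin{proposition}\label{prop:Q}
For $t\in(0,1]$ and a.e.\ $x,y$,
\[
q_t(x,y)\le Ct^{-\mu}e^{-|x-y|}\qquad\text{and}\qquad\int_\Rd q_t(x,z)e^{|x-z|}\,dz\le C.
\]
\end{proposition}

\begin{proof}
Since $\nu^1(r)\ge\lC r^{-1-\la}$ for $r\le1$, we have $1+m(\xi)\ge c|\xi|^{\la}$. Splitting $\int|\hat f|^2$ at $|\xi|=\rho$ and using \eqref{eq:J}, \eqref{eq:symbol} and \eqref{eq:E0}, we get
\[
\|f\|_2^2\le C\rho^d\|f\|_1^2+C\rho^{-\la}\big(\cE^0(f)+\|f\|_2^2\big).
\]
Choosing $\rho$ so that the first term equals $\|f\|_2^2/2$ gives \eqref{eq:Nash} with $A\le C$.

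Let $\lambda>0$ and $\psi:=\lambda\,(N-|\cdot-z|)_+$, where $N\in\mathbb N$ and $z\in\mathbb Q^d$. Then
\[
\Gamma(\psi)^2\le d\Lambda\lambda^2e^{2\lambda}\int_{-1}^1h^2\nu^1(|h|)\,dh\le Ce^{3\lambda}.
\]
The supremum of $|\psi(x)-\psi(y)|$ over this countable family is $\lambda|x-y|$. With $\lambda:=2+\frac13\log(1/t)$ we have $te^{3\lambda}=e^6$, so Theorem \ref{thm:CKS} yields
\[
q_t(x,y)\le Ct^{-\mu+|x-y|/3}e^{-2|x-y|}\qquad\text{a.e.}
\]
This contains the first claim. It also gives $q_t(x,z)\le Ce^{-2|x-z|}$ when $|x-z|\ge3\mu$. Together with $Q_t1\le1$, this proves the second.
\end{proof}

\begin{proposition}\label{prop:cons}
For all $t>0$ we have $Q_t1=P_t1=1$.
\end{proposition}

\begin{proof}
Put $\zeta_t:=1-Q_t1\ge0$. For $u\in\cF$, symmetry gives $\langle Q_tu,u\rangle\le\langle u^2,Q_t1\rangle$. Hence
\begin{equation}\label{eq:kill}
t^{-1}\langle u^2,\zeta_t\rangle\le t^{-1}\langle u-Q_tu,u\rangle\le\cE^0(u).
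\end{equation}
If $u\in C_c^\infty$, choose $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ within distance one of the support of $u$. Then
\[
t^{-1}\langle u^2,\zeta_t\rangle\le t^{-1}\langle u^2,\chi-Q_t\chi\rangle\longrightarrow\cE^0(u^2,\chi)=0\qquad\text{as }t\to0.
\]
By \eqref{eq:kill} and density, $\langle u^2,\zeta_t\rangle=o(t)$ for every $u\in\cF$.

Take $u(x):=e^{-|x|/2}\in W^{1,2}(\Rd)\subset\cF$. Proposition \ref{prop:Q} gives $Q_s(u^2)\le Cu^2$ for $s\le1$. Since $\zeta_t=\sum_{j=0}^{n-1}Q_{jt/n}\zeta_{t/n}$, for $t\le1$ we obtain
\[
\langle u^2,\zeta_t\rangle\le Cn\langle u^2,\zeta_{t/n}\rangle\longrightarrow0\qquad\text{as }n\to\infty.
\]
So $Q_t1=1$ for $t\le1$, and hence for all $t$. By \eqref{eq:series}, $K1=k$ and monotone convergence, $P_t1=e^{-kt}\sum_n(kt)^n/n!=1$.
\end{proof}

\section{Upper bound estimates}\label{sec:up}

\begin{theorem}\label{thm:up}
For $t\in(0,1]$ we have $P_t\le Ct^{-\mu}S$. In particular, $P_1$ has a kernel $p_1(x,y)\le C\Phi(x-y)$ a.e.
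\end{theorem}

The proof rests on the fact that $S$ absorbs every factor of \eqref{eq:series}, from either side.

\begin{lemma}\label{lem:absorb}
There is a constant $C_0$, depending only on $d,\Lambda,\la,\ua,\lC,\uC$, such that for all $s\in(0,1]$:
\begin{itemize}
\item[(i)] $Q_s\le C_0s^{-\mu}S$;
\item[(ii)] $TS\le C_0S$ and $ST\le C_0S$, both for $T=Q_s$ and for $T=K$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from Proposition \ref{prop:Q} and $e^{-|z|}\le C\Phi(z)$.

For $f\ge0$, Lemma \ref{lem:w}(a) gives $Sf(z)\le Ce^{|x-z|}Sf(x)$. Integrating against $q_s(x,z)\,dz$ and using Proposition \ref{prop:Q}, we get $Q_sS\le CS$.

The operator $W_iS$ is the convolution with the function obtained from $\Phi$ by changing its $i$-th factor from $w$ to $w*w$. So $W_iS\le CS$ by Lemma \ref{lem:w}(c), and $KS\le CS$ by \eqref{eq:K}. The bounds for $ST$ follow by taking adjoints.
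\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:up}]
At each point of $\Delta_n(t)$, some $s_j$ is at least $t/(n+1)$. Bound $Q_{s_j}$ by Lemma \ref{lem:absorb}(i). Then absorb the other $2n$ factors one at a time by (ii), working outwards from position $j$. This gives
\[
Q_{s_0}KQ_{s_1}\cdots KQ_{s_n}\le C_0^{2n+1}\Big(\frac{n+1}t\Big)^{\mu}S.
\]
By \eqref{eq:series},
\[
P_t\le t^{-\mu}\sum_{n=0}^\infty\frac{C_0^{2n+1}(n+1)^\mu}{n!}\,S\le Ct^{-\mu}S.\qedhere
\]
\end{proof}

\begin{remark}
The usual argument with Meyer's construction stops at the first large jump and bounds its density; see \cite{BGK09,BBCK09}. Jumps along the axes have no density when $d\ge2$, and the construction is set aside in \cite{KKK22,KW22}. The proof above never needs a density for $K$.
\end{remark}

\section{Lower bound estimates and H\"older continuity}\label{sec:low}

\subsection{Lower bounds}

\begin{theorem}\label{thm:low}
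We have $p_1(x,y)\ge c\,\Phi(x-y)$ for a.e.\ $(x,y)$.
\end{theorem}

\begin{proof}
Fix $x_0,y_0\in\Rd$ and put $a:=x_0-y_0$. Let $f,g\in L^2$ be probability densities supported in $B(x_0,1)$ and $B(y_0,1)$. By Lemma \ref{lem:w}(a), it suffices to prove that $\langle P_1f,g\rangle\ge c\,\Phi(a)$.

Let $\eps\in(0,1/2]$, to be chosen below, and put
\[
\sigma:=(1-\eps)/2,\qquad u:=P_\sigma f,\qquad v:=P_\sigma g.
\]
Then $\langle P_1f,g\rangle=\langle P_\eps u,v\rangle$. The constants below do not depend on $\eps$.

\smallskip
(1) \emph{Properties of $u$ and $v$.}
By Proposition \ref{prop:cons}, $u$ and $v$ are probability densities. Theorem \ref{thm:up} and Lemma \ref{lem:w}(a) bound $u$ and $P_{\sigma/2}f$ by $C\Phi(\cdot-x_0)$, and $v$ by $C\Phi(\cdot-y_0)$. Since $\|\Phi\|_2\le C$, the spectral theorem gives
\begin{equation}\label{eq:uv}
\cE(u)\le\sigma^{-1}\|P_{\sigma/2}f\|_2^2\le C,\qquad\|v\|_2\le C.
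\end{equation}
By Lemma \ref{lem:w}(b), there is a constant $R\in[1,C]$ such that, with $D:=[-R,R]^d$,
\[
\int_{x_0+D}u\ge\tfrac12,\qquad\int_{y_0+D}v\ge\tfrac12.
\]

\smallskip
(2) \emph{One jump in each direction.}
Define the averaging operators
\[
M_iF(x):=\frac1{4R}\int_{a^i-2R}^{a^i+2R}F(x+he^i)\,dh.
\]
By \eqref{eq:K} and Lemma \ref{lem:w}(a), we have $K\ge c\,w(a^i)M_i$ for each $i$. Keep only the term $n=d$ in \eqref{eq:series}, and apply the $i$-th of these inequalities to the $i$-th factor $K$:
\begin{equation}\label{eq:dterm}
\langle P_\eps u,v\rangle\ge c\,\Phi(a)\int_{\Delta_d(\eps)}\langle Q_{s_0}M_1Q_{s_1}\cdots M_dQ_{s_d}u,\,v\rangle\,ds.
\end{equation}
Put $u_j:=M_{j+1}\cdots M_du$ for $0\le j<d$, and $u_d:=u$. The value $u_0(y)$ is the average of $u$ over the cube $y+a+2D$. For $y\in y_0+D$, this cube contains $x_0+D$. Hence
\begin{equation}\label{eq:avg}
\langle u_0,v\rangle\ge\tfrac14(4R)^{-d}=:2\delta.
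\end{equation}

\smallskip
(3) \emph{Removing the factors $Q_{s_j}$.}
Each $M_i$ is an average of translations, so it increases neither the $L^2$ norm nor $\cE^\phi$. Thus $\cE^0(u_j)\le\Lambda\cE^\phi(u_j)\le\Lambda^2\cE(u)\le C$. By the spectral theorem, $\|Q_sF-F\|_2^2\le s\,\cE^0(F)$ for $F\in\cF$. Replace the factors $Q_{s_d},\dots,Q_{s_0}$ by the identity, one at a time and in this order. Since all factors are contractions on $L^2$,
\begin{equation}\label{eq:tele}
\|Q_{s_0}M_1Q_{s_1}\cdots M_dQ_{s_d}u-u_0\|_2\le\sum_{j=0}^d\|Q_{s_j}u_j-u_j\|_2\le C\sqrt\eps
\end{equation}
on $\Delta_d(\eps)$.

By \eqref{eq:uv}, \eqref{eq:avg} and \eqref{eq:tele}, the integrand in \eqref{eq:dterm} is at least $2\delta-C\sqrt\eps$. Fix $\eps$ so that $C\sqrt\eps\le\delta$; this choice depends only on $d,\Lambda,\la,\ua,\lC,\uC$. Then $\langle P_1f,g\rangle\ge c\,\delta\eps^d\,\Phi(a)/d!$.
\end{proof}

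We now drop the assumption $\phi(1)=1$.

\begin{corollary}\label{cor:ae}
For every $t>0$ we have $P_t1=1$, and $P_t$ has a symmetric kernel $p_t$ with
\[
cH_t(x-y)\le p_t(x,y)\le CH_t(x-y)\qquad\text{for a.e.\ }(x,y).
\]
Moreover, there are constants $\eta\in(0,1)$ and $C_1$, depending only on $d,\Lambda,\la,\ua,\lC,\uC$, such that for every $r>0$ and a.e.\ $x$,
\begin{equation}\label{eq:two}
p_{\phi(r)}(x,\cdot)\ge\frac{\eta}{|B(0,r)|}\ \text{ a.e.\ on }B(x,2r),\qquad
\int_\Rd\Big(\frac{|a-x|}r\Big)^{\gamma}p_{\phi(r)}(x,a)\,da\le C_1.
\end{equation}
\end{corollary}

\begin{proof}
Let $\kappa:=\phi^{-1}(t)$, and let $\Phi^{(\kappa)}$ be the weight built from $\phi^{(\kappa)}$. Then $H_t(z)=\kappa^{-d}\Phi^{(\kappa)}(z/\kappa)$. Apply Proposition \ref{prop:cons} and Theorems \ref{thm:up} and \ref{thm:low} to $P_1^{(\kappa)}$, and use \eqref{eq:scale}. Finally, \eqref{eq:two} follows from Lemma \ref{lem:w}(a),(b) for $\Phi^{(r)}$.
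\end{proof}

\subsection{H\"older continuity}

\begin{proposition}\label{prop:holder}
There is $\beta>0$ such that, for all $t>0$ and $f\in L^\infty$, the function $P_tf$ has a version satisfying
\[
|P_tf(x)-P_tf(y)|\le C\Big(\frac{|x-y|}{\phi^{-1}(t)}\Big)^{\beta}\|f\|_\infty,\qquad x,y\in\Rd.
\]
\end{proposition}

\begin{proof}
Choose $\beta\in(0,\gamma]$ so small that $1-\eta+2C_1\beta/\gamma\le2^{-\beta}$.

\smallskip
(1) \emph{One scale.}
Let $s=\phi(r)$, and let $u\in L^\infty$ satisfy $|u(a)-u(b)|\le(r\vee|a-b|)^\beta$ for a.e.\ $(a,b)$. We claim that
\begin{equation}\label{eq:step}
|P_su(x)-P_su(y)|\le(r/2)^\beta\qquad\text{for a.e.\ $(x,y)$ with }|x-y|\le r.
\end{equation}
Subtract the same function $\eta|B(0,r)|^{-1}\mathbf 1_{B(x,r)}$ from $p_s(x,\cdot)$ and from $p_s(y,\cdot)$. By \eqref{eq:two}, the remainders $g_1$ and $g_2$ are non-negative, and each has mass $1-\eta$. Hence
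\[
P_su(x)-P_su(y)=\frac1{1-\eta}\iint\big(u(a)-u(b)\big)g_1(a)g_2(b)\,da\,db.
\]
Put $\xi:=1\vee(|a-b|/r)\le1+|a-x|/r+|b-y|/r$. By Bernoulli's inequality and the subadditivity of $\xi\mapsto\xi^\gamma$,
\[
\frac{|u(a)-u(b)|}{r^\beta}\le\xi^\beta\le1+\frac\beta\gamma(\xi^\gamma-1)\le1+\frac\beta\gamma\Big[\Big(\frac{|a-x|}r\Big)^\gamma+\Big(\frac{|b-y|}r\Big)^\gamma\Big].
\]
Integrating and using \eqref{eq:two}, we get $|P_su(x)-P_su(y)|\le r^\beta(1-\eta+2C_1\beta/\gamma)$. This proves \eqref{eq:step}.

\smallskip
(2) \emph{Iteration.}
Put $r_n:=2^{-n}c\,\phi^{-1}(t)$ and $T_n:=\sum_{j=0}^{n-1}\phi(r_j)$. By \eqref{WS}, we can take $c$ so small that $T_n\le t$ for all $n$. By linearity we may assume that $0\le f\le r_0^\beta$. We claim that for every $n\ge0$ and every $\tau\ge T_n$,
\begin{equation}\label{eq:ind}
|P_\tau f(x)-P_\tau f(y)|\le(r_n\vee|x-y|)^\beta\qquad\text{for a.e.\ }(x,y).
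\end{equation}
For $n=0$ this is clear. Assume it for $n$, and let $\tau\ge T_{n+1}$. If $|x-y|\ge r_n$, the bound for $n+1$ is the same as the bound for $n$. If $|x-y|<r_n$, it follows from \eqref{eq:step} with $r=r_n$ and $u=P_{\tau-\phi(r_n)}f$.

Taking $\tau=t$ and letting $n\to\infty$ in \eqref{eq:ind}, we get $|P_tf(x)-P_tf(y)|\le|x-y|^\beta$ for a.e.\ $(x,y)$. So the averages of $P_tf$ over small balls converge uniformly to the required version.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $s>0$. By Corollary \ref{cor:ae}, $P_{s/2}$ is bounded from $L^2$ to $L^\infty$. By Proposition \ref{prop:holder}, $P_s=P_{s/2}P_{s/2}$ therefore maps $L^2$ boundedly into the space of bounded $\beta$-H\"older functions. The Riesz representation theorem gives a H\"older continuous map $x\mapsto g_{s,x}\in L^2$ with $P_sf(x)=\langle f,g_{s,x}\rangle$. For a.e.\ $x$ we have $g_{s,x}=p_s(x,\cdot)$. Define
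\[
p(t,x,y):=\langle P_{t-2s}\,g_{s,x},\,g_{s,y}\rangle,\qquad t>2s.
\]
This function is jointly continuous, because the semigroup is strongly continuous. For each $t$ it equals $p_t$ a.e., so it does not depend on $s$. Since $H_t$ is continuous, Corollary \ref{cor:ae} gives \eqref{eq:main} at every point.

From now on let $P_tf(x):=\int p(t,x,y)f(y)\,dy$ for bounded Borel $f$ and every $x$. By \eqref{eq:main} and Lemma \ref{lem:w}(a),(b) after rescaling, the functions $p(t,x,\cdot)$ have a common integrable majorant when $x$ ranges over a ball. Hence $P_tf$ is continuous. The identities $P_t1=1$ and $P_tP_sf=P_{t+s}f$ hold a.e., so they hold everywhere.

If $f$ is continuous and vanishes at infinity, then so does $P_tf$, because $|P_tf|\le CH_t*|f|$. For such $f$ and any $\rho>0$, the moment bound in \eqref{eq:two} gives
\[
\|P_tf-f\|_\infty\le\sup_{|x-y|\le\rho}|f(x)-f(y)|+2C_1\Big(\frac{\phi^{-1}(t)}{\rho}\Big)^\gamma\|f\|_\infty.
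\]
So $P_tf\to f$ uniformly as $t\to0$, and $(P_t)$ is a conservative Feller semigroup. Every Feller semigroup is the transition semigroup of a Hunt process that can start at every point \cite[Theorem I.9.4]{BlGe68}. This process $X$ has transition density $p$, and its $L^2$ semigroup is that of $(\cE,\cF)$.
\end{proof}

\end{document}
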